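\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\E{{\sf E}}

\begin{document}

\begin{center}
{\Large\bf The Genus of a Map from Local Observation:\\[6pt] a Short Proof}\\[12mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benjamini and Lov\'asz showed that the genus $g$ of a map can be read
off a random process, the noisy circulator, by watching the edges at a
connected set of nodes that is well attached to the map. We give a
short self-contained proof that their algorithm works. The required
connectivity drops from $16g$ to $4g-1$, and the observation and
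computation times are polynomial in the a priori bounds on the size
and the genus. We also correct the hypothesis on the observed set,
which is too weak as printed.

The topological part of the proof is a single count of corners. The
statistical part rests on a moment recursion and two applications of
Hadamard's inequality.
\end{abstract}

\section{Introduction}

The harmonic $1$-forms on a closed Riemann surface of genus $g$ form a
real space of dimension $2g$, and each is determined by its values on
any open set. So a small piece of the surface reveals the genus to
anyone who can sample harmonic forms there. Benjamini and Lov\'asz
\cite{BL1} found a discrete version of this. They defined a random
process with local rules on a graph embedded in a surface, and an
algorithm that infers the genus from the values of the process on a
fixed set of edges. The result is also treated in \cite{BL2,BL3,L};
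for a related question about another process, see \cite{BHZ}. This
note gives a simpler proof.

We keep the division of the proof in \cite{BL1} into a topological and
a statistical part.

The topological part says that a discrete harmonic form can vanish on
a connected set only if that set is cut off by few nodes. Its tool is
the counting of sign changes against Euler's formula, which goes back
to Cauchy and is used in \cite{BL1}; see also \cite{GGT}. The closest
earlier argument we know is in Lov\'asz's exposition \cite{L}. As we
recall it, that proof gives a bound of about $4g$. It contracts and
deletes edges of value zero for as long as the faces remain discs, and
then chooses orientations for the zero edges that survive. We contract
one tree and count in the support alone, allowing faces that are not
discs. No reduction procedure is needed, and no zero edge has to be
oriented.

In the statistical part, the geometric decay of the error under
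balancing is from \cite{BL1}; it is the estimate known for the
randomized Kaczmarz method \cite{SV}. We replace the other steps.
Cramer's rule, applied to the defining equations, takes the place of
the formula in terms of harmonic functions with poles. A recursion for
a fractional moment, a standard device, takes the place of the
splitting of the error into old and new parts. The rank is bounded by
computing one volume in two ways. The random selection made by the
algorithm turns out to play no role.

The next two subsections contain the definitions and the theorem.
Section~\ref{PROP} deals with the topology and Section~\ref{PROOF}
with the process. The last section discusses the running time and the
hypothesis.

\subsection{Circulations and handles}

Let $G=(V,E)$ be a graph embedded in a closed connected oriented
surface $S$ of genus $g$, with all faces open discs. It has $n$ nodes,
$m\ge1$ edges and $f$ faces; loops and parallel edges are allowed.
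Since $n-m+f=2-2g$, we have $2g\le m$, and $n+m+f$ is even, hence at
least $4$. We identify each edge with the edge of the dual map $G^*$
that crosses it.

Orient the edges arbitrarily, and let $\chi_e\in\R^E$ be the unit
vector of the edge $e$. For a node $v$ and a face $F$, put
\[
\delta v=\sum_{e\text{ has head }v}\chi_e-\sum_{e\text{ has tail }v}\chi_e,
\qquad
\partial F=\sum_{F\text{ is right of }e}\chi_e-\sum_{F\text{ is left of }e}\chi_e .
\]
Let $\AA$ be the span of the $\delta v$ and $\BB$ the span of the
$\partial F$. These subspaces are orthogonal, because the boundary of
a face is a closed walk. Their dimensions are $n-1$ and $f-1$, because
$G$ and $G^*$ are connected. The elements of
$\CC=(\AA\oplus\BB)^\perp$ are the {\it smooth circulations}: they
satisfy flow conservation both in $G$ and in $G^*$. Euler's formula
gives
\[
\dim\CC=2g .
\]
We write $P$ for the orthogonal projection onto $\CC$.

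A {\it handle} is a pair consisting of a cycle of $G$ and a cycle of
$G^*$ whose algebraic intersection number is not zero. We regard it as
a set of edges, the union of the two cycles. A planar part of $S$
contains no handle.

Let $U\subseteq V$ be non-empty and induce a connected subgraph. A set
$X\subseteq V\setminus U$ {\it separates} $U$ from a set of edges if
none of these edges is incident with the component of $G-X$ that
contains $U$.

\subsection{Main result: the genus estimate}

\subsubsection{The process.}

The {\it noisy circulator} with rate $p>0$ is a sequence of random
vectors $x(t)\in\R^E$ with $x(0)=0$. One step applies the following to
the current vector $x$, all choices being uniform and independent.

\smallskip

(a) Pick a node $v$ and project $x$ orthogonally onto $(\delta v)^\perp$.

(b) Pick a face $F$ and project $x$ orthogonally onto $(\partial F)^\perp$.

(c) With probability $p$, pick an edge $e$ and add $\chi_e$ to $x$.

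\smallskip

\noindent Operations (a) and (b) are called {\it balancing}, and (c)
is an {\it excitation}.

\subsubsection{The observation.}

Let $E_0$ be the set of edges incident with $U$, let $m_0=|E_0|$, and
let $R:\R^E\to\R^{E_0}$ be the restriction. The observer sees $Rx(t)$
and knows integers $\overline n\ge n+m+f$ and $\overline g\ge g$.
Write $s=\overline n+\overline g$ and $N=\lfloor 1/p\rfloor$. As in
\cite{BL1}, set
\[
T'=6s,\qquad T=4T'^2=144s^2,\qquad \eps=\overline n^{\,-m_0\overline n}.
\]
For $t=1,\dots,T$, {\it block} $t$ consists of the steps
$N(t-1)+1,\dots,Nt$, and its observed increment is
$z(t)=Rx(Nt)-Rx(N(t-1))$.

\medskip

\noindent{\bf Genus estimate \cite{BL1}.} Start with $k=0$. Given
$t_1,\dots,t_k$, let $\LL(k)$ be the span of $z(t_1),\dots,z(t_k)$,
and let $H(k)$ be the set of those $t$ for which $z(t)$ has distance
greater than $\eps$ from $\LL(k)$. If $|H(k)|<T'$, output $k/2$.
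Otherwise draw $t_{k+1}$ uniformly from $H(k)$ and increase $k$ by
one. Report failure if $k$ exceeds $2\overline g$.

\medskip

The main theorem of \cite{BL1} says that, for $p$ small enough and $U$
well attached, the output is $g$ with probability at least $2/3$. We
prove it in the following form.

\begin{theorem}\label{MAIN}
Let $0<p\le10^{-4}s^{-10}$, and suppose that
\begin{equation}\tag{$*$}
\text{no set of at most $4g-2$ nodes separates $U$ from a handle.}
\end{equation}
Then the algorithm outputs $g$ with probability at least $3/4$.

The same holds whenever $R$ is one-to-one on $\CC$. If $R$ is not
one-to-one on $\CC$, then with probability at least $3/4$ the output
is smaller than $g$.
\end{theorem}

The hypothesis on $U$ needs a comment. The abstract of \cite{BL1} asks
that fewer than $16\overline g$ nodes cannot separate $U$ from the
rest of the graph. The text asks that no cycle shorter than $16g$
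separates $U$ from a part of $S$ other than a disc. With the second
wording taken literally the theorem is false, because a small
separator may consist of several closed curves (Example~\ref{TUBES}).

Condition $(*)$ is the same requirement for arbitrary separating sets
of nodes, with a smaller constant. Indeed, suppose that $X$ separates
$U$ from a handle, and let $S_1$ be a thin neighborhood of the
component of $G-X$ containing $U$. Then every edge leaving $S_1$ ends
in $X$, while $S\setminus S_1$ contains the handle and so has positive
genus. The proof in \cite{BL1} uses its hypothesis only to conclude
that $R$ is one-to-one on $\CC$. By the last two sentences of
Theorem~\ref{MAIN}, we cover every pair $(G,U)$ for which the
algorithm succeeds at small $p$.

\section{Properties of smooth circulations}\label{PROP}

\subsection{The vanishing set}

\begin{theorem}\label{VANISH}
If a smooth circulation $\phi\ne0$ vanishes on $E_0$, then some set of
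at most $4g-2$ nodes separates $U$ from the support of $\phi$.
\end{theorem}

\begin{proof}
Reverse edges so that $\phi\ge0$. Call a node {\it active} if it is
incident with the support. In the subgraph induced by the inactive
nodes, let $W$ be the component containing $U$, and let $X$ be the set
of active nodes adjacent to $W$. Then $X$ separates $U$ from the
support, and $X\neq\emptyset$ since $G$ is connected.

Take a spanning tree of $W$, attach each node of $X$ to it by one
edge, and contract the resulting tree to a node $w$. The surface and
the faces are preserved, and $\phi$ remains smooth, since it is zero
on the tree. In the new map, let $G'$ be the subgraph formed by the
support. Let it have $n'$ nodes and $m'$ edges, and let $f'$ of the
components of $S\setminus G'$ be discs. The other components have
Euler characteristic at most $0$, so
\begin{equation}\label{EULER}
n'-m'+f'\ge2-2g .
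\end{equation}

The graph $G'$ has $2m'$ corners, a corner being the angle between two
consecutive half-edges at a node. Call a corner {\it mixed} if one of
its half-edges enters the node and the other leaves it, and {\it pure}
otherwise.

\smallskip

--- Every node other than $w$ has at least two mixed corners, since by
flow conservation it has both entering and leaving half-edges.

\smallskip

--- The node $w$ has at least $|X|$ mixed corners. Each $v\in X$ was a
leaf of the tree, so the half-edges of $G'$ that came from $v$ form an
interval in the cyclic order at $w$. This interval contains half-edges
of both kinds, and hence has a mixed corner inside it.

\smallskip

--- Every disc component of $S\setminus G'$ has at least two pure
corners. Adding the equations $\phi\cdot\partial F=0$ over the faces
$F$ inside the disc, we see that the signed sum of $\phi$ along its
boundary walk is $0$. So this walk passes some edges forwards and some
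backwards. It therefore switches at least twice, and each switch
occurs at a pure corner.

\smallskip

\noindent Hence $2m'\ge2(n'-1)+|X|+2f'$, and \eqref{EULER} gives
$|X|\le4g-2$.
\end{proof}

\begin{corollary}\label{INJ}
If $(*)$ holds, then $R$ is one-to-one on $\CC$.
\end{corollary}

\begin{proof}
By Theorem~\ref{VANISH}, it suffices to find a handle in the support
of any smooth circulation $\phi\ne0$. Assume again that $\phi\ge0$,
and direct each dual edge from left to right. Since $\phi$ is a
circulation in both $G$ and $G^*$, an edge of the support lies on a
directed cycle of $G$ and on a directed cycle of $G^*$, both within
the support. These cycles cross, and all their crossings have the same
sign.
\end{proof}

\subsection{A quantitative bound}

Put $\eta_e=RP\chi_e$ for $e\in E$. Note that $|\eta_e|\le1$.

\begin{lemma}\label{FAR}
Suppose that $R$ is one-to-one on $\CC$, and let
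$\LL\subseteq\R^{E_0}$ be a subspace of dimension less than $2g$. Then
some $\eta_e$ has distance at least $4^{-m}$ from $\LL$.
\end{lemma}

\begin{proof}
Since $\dim R\CC=2g$, there is a unit vector $u=R\phi$ orthogonal to
$\LL$, with $\phi\in\CC$. This $\phi$ is the only solution of the
linear system
\[
\phi\cdot\delta v=0\ \ \text{(all $v$)},\qquad
\phi\cdot\partial F=0\ \ \text{(all $F$)},\qquad R\phi=u .
\]
The coefficients are $0$ and $\pm1$, with at most five non-zero
entries in each column, and the right-hand side has norm $1$. Keep $m$
independent equations. Their determinant is a non-zero integer, so
Cramer's rule and Hadamard's inequality give $|\phi_e|\le5^{m/2}$ for
every $e$. From $u=RP\phi=\sum_e\phi_e\eta_e$ we get
$1=\sum_e\phi_e\,(u\cdot\eta_e)$. Thus for some $e$,
\[
\operatorname{dist}(\eta_e,\LL)\ge|u\cdot\eta_e|
\ge\frac1{m\,5^{m/2}}\ge4^{-m}. \qedhere
\]
\end{proof}

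\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

For $x\in\R^E$, call $x''=x-Px$ its {\it error}. Balancing does not
change $Px$, and an excitation of $e$ adds $P\chi_e$ to it.

\subsection{A lemma about balancing}

\begin{lemma}\label{BALANCE}
If $y$ arises from a fixed vector $x$ by operations {\rm(a)} and
{\rm(b)}, then $\E|y''|^2\le(1-s^{-4})|x''|^2$.
\end{lemma}

\begin{proof}
Write $x''=a+b$ with $a\in\AA$ and $b\in\BB$. Balancing at a node $v$
changes only $a$. As $|\delta v|^2\le m$, it decreases $|a|^2$ by at
least $(a\cdot\delta v)^2/m$.

Write $a=\sum_v\pi_v\,\delta v$, where $\pi$ vanishes at some node.
The entries of $a$ are the differences of $\pi$ along the edges.
Summing along a path gives $|\pi_v|\le\sqrt n\,|a|$ for all $v$, so
$|\pi|\le n|a|$. Therefore
\[
|a|^2=\sum_v\pi_v\,(a\cdot\delta v)
\le n|a|\Bigl(\sum_v(a\cdot\delta v)^2\Bigr)^{1/2}.
\]
So the expected decrease of $|a|^2$ is at least
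$|a|^2/(n^3m)\ge s^{-4}|a|^2$. The same argument in $G^*$ applies to
face balancing and $b$.
\end{proof}

\subsection{Bounding the error}

\begin{lemma}\label{ERROR}
For all $t\ge0$ and $0<\rho\le1/2$,
\[
\Pr\bigl(|x''(t)|>\rho\bigr)\le4ps^4\log_2(1/\rho).
\]
\end{lemma}

\begin{proof}
Let $\alpha=1/\log_2(1/\rho)$, so that $0<\alpha\le1$ and
$\rho^\alpha=1/2$. Consider $\mu_t=\E|x''(t)|^\alpha$. By
Lemma~\ref{BALANCE} and Jensen's inequality, balancing multiplies this
moment by at most $(1-s^{-4})^{\alpha/2}\le1-\alpha s^{-4}/2$. An
excitation increases $|x''|$ by at most $1$, and hence increases
$|x''|^\alpha$ by at most $1$. Thus
\[
\mu_{t+1}\le(1-\alpha s^{-4}/2)\,\mu_t+p .
\]
As $\mu_0=0$, induction gives $\mu_t\le2ps^4/\alpha$. By Markov's
inequality, the probability in question is at most $2\mu_t$.
\end{proof}

\subsection{Completing the proof}

Put $M=2^{s^3}$ and $\rho=M^{-2s}$. Since $1\le m_0\le s$ and
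$\max\{4,m+2\}\le\overline n\le s$, we have
\begin{equation}\label{EPS}
2\rho\le1/M\le\eps\le4^{-m}/16 .
\end{equation}
Consider the following three events.

\smallskip

(i) {\it $|x''(Nt)|\le\rho$ for $t=0,\dots,T$.} By Lemma~\ref{ERROR},
this fails with probability at most $T\cdot8ps^8=1152\,ps^{10}<1/8$.

\smallskip

(ii) {\it For every edge $e$, at least $T'$ blocks contain exactly one
excitation, and that excitation is at $e$.} A given block has this
property with probability $Np(1-p)^{N-1}/m\ge1/(3m)$. So the number of
such blocks is binomial with mean $\nu\ge48s=8T'$. By Chebyshev's
inequality, it is less than $T'$ with probability at most
$4/\nu\le1/(12s)$. Summing over $e$, we see that (ii) fails with
probability at most $1/12$.

\smallskip

(iii) {\it The $T$ blocks contain fewer than $M$ excitations in all.}
By Markov's inequality, this fails with probability at most $T/M<1/24$.

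\smallskip

With probability at least $3/4$ all three events occur. We assume that
they do; the rest of the argument is deterministic. Let
$z'(t)\in R\CC$ be the sum of the vectors $\eta_e$ over the
excitations in block $t$. Then $z(t)-z'(t)=Rx''(Nt)-Rx''(N(t-1))$, so
(i) and (iii) give
\begin{equation}\label{CLOSE}
|z(t)-z'(t)|\le2\rho,\qquad |z(t)|\le M .
\end{equation}

\medskip

\noindent{\bf Claim 1.} {\it The algorithm selects at most
$\dim R\CC$ blocks.}

\smallskip

Suppose that it reaches $k=\dim R\CC+1$. Note that $k\le2g+1\le s$.
Each of $z(t_1),\dots,z(t_k)$ has distance greater than $\eps$ from
the span of the earlier ones, so they span a parallelepiped of volume
greater than $\eps^k\ge M^{-k}$.

On the other hand, there is a linear relation $\sum_ic_iz'(t_i)=0$,
which we scale so that $c_j=\max_i|c_i|=1$ for some $j$. By
\eqref{CLOSE}, we have $|\sum_ic_iz(t_i)|\le2k\rho$. So $z(t_j)$ is
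within $2k\rho$ of the span of the other $k-1$ vectors. By Hadamard's
inequality, the volume is at most
\[
2k\rho\,M^{k-1}\le M^{k-2s}\le M^{-k},
\]
a contradiction.

\medskip

\noindent{\bf Claim 2.} {\it If $R$ is one-to-one on $\CC$, the
algorithm does not stop while $k<2g$.}

\smallskip

By Lemma~\ref{FAR} and \eqref{EPS}, some $\eta_e$ has distance at
least $16\eps$ from $\LL(k)$. By (ii), we have $z'(t)=\eta_e$ for at
least $T'$ values of $t$. For these, $z(t)$ has distance at least
$16\eps-2\rho>\eps$ from $\LL(k)$. So $|H(k)|\ge T'$.

\medskip

Since $\dim R\CC\le2g\le2\overline g$, Claim~1 shows that the
algorithm does not report failure, and that its output is at most
$\frac12\dim R\CC$. If $R$ is not one-to-one on $\CC$, this is smaller
than $g$. If it is one-to-one, then the output is exactly $g$ by
Claim~2. By Corollary~\ref{INJ}, this is the case under $(*)$. This
proves Theorem~\ref{MAIN}. \hfill$\square$

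\section{Concluding remarks}

\noindent{\bf 1.} For $p=10^{-4}s^{-10}$ the process is observed for
$NT=O(s^{12})$ steps. The entries of $x(t)$ are rationals of absolute
value at most $t$, with a common denominator at most $m^{2t}$. The
distances needed by the algorithm can be compared with $\eps$ exactly,
using Gram determinants. So the computation time is also polynomial in
$\overline n+\overline g$, which implies the bound polynomial in
$\overline n^{\overline g}$ announced in \cite{BL1}. The proof applies
to any rule for choosing $t_{k+1}$ from $H(k)$.

\medskip

\noindent{\bf 2.} It is not enough to exclude single short separating
cycles, or to require that $U$ has many neighbors.

\begin{example}\label{TUBES}
Take two large square grids on two tori. Join a face of the first to a
face of the second by a tube, and do the same for a second pair of
faces, far from the first pair in both grids. Run one new edge through
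each tube. The result is a map of genus $3$. Let $U$ be a row of the
first grid away from the tubes; it has as many neighbors as we wish.

Consider a simple closed curve that is a cycle of $G$, or meets $G$
only in nodes, and passes through fewer than $16g=48$ nodes. It lies
in a small region that does not contain $U$ and is either a disc or
two discs joined by one tube. So it bounds a disc in this region, or
it is isotopic to the waist of a tube and does not separate $S$. Hence
no such curve separates $U$ from a part of $S$ other than a disc.

Now put $1$ on the horizontal edges of the second grid, all directed
the same way, and $0$ on all other edges. This is a non-zero smooth
circulation vanishing on $E_0$. By Theorem~\ref{MAIN}, for all small
$p$ the algorithm errs with probability at least $3/4$. Condition
$(*)$ fails here: the two ends of the new edges in the first grid
separate $U$ from a handle.
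\end{example}

\noindent{\bf 3.} The bound in Theorem~\ref{VANISH} is attained for
every $g\ge1$.

\begin{example}
Take $q=2g-1$ squares, indexed modulo $q$. Glue the right side of
square $i$ to the left side of square $i+1$, and its top to the bottom
of square $-i$. The commutator of these two permutations is a shift by
$\pm2$, which is a single cycle since $q$ is odd. So the map has one
node, and its genus is $g$. Direct the edges rightwards and upwards,
and give them all the value $1$; this is a smooth circulation.

Around the node, the pattern ``out, out, in, in'' is repeated $q$
times. Group the half-edges into $2q$ consecutive pairs, each with one
entering and one leaving half-edge. Replace the node by a star with
center $w$ and one leaf for each pair, and put $0$ on the edges of the
star. The circulation is still smooth, and each of the $4g-2$
neighbors of $U=\{w\}$ is incident with its support.
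\end{example}

\end{document}
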